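\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp bounds for a stable process and its supremum]{Joint density of the stable process and its supremum: analyticity and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

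\begin{abstract}
We determine the order of magnitude of the joint density of a non-monotone strictly stable process and its supremum, and of all its spatial derivatives, on the whole support. Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c bounded these functions with an arbitrarily small loss in the exponents. We remove the loss and show that the resulting bound is still too large, by a factor that vanishes linearly at the corner of the support. When the process has jumps of both signs, the corrected bound is attained for every derivative. When it has jumps of one sign only, we find the sharp bounds as well; they contain a stretched exponential factor. We also prove that the density is real-analytic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout this article $(X_t)_{t\ge0}$ is a strictly stable L\'evy process of index $\alpha\in(0,2)$ whose paths are not monotone. After multiplying it by a constant, we may assume that
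\begin{equation}
\label{eq:norm}
\E e^{i\xi X_t}=\exp\big(-t|\xi|^\alpha e^{i\pi\alpha(1/2-\rho)\sgn\xi}\big),
\qquad \rho=\p(X_1>0)\in[1-1/\alpha,1/\alpha]\cap(0,1).
\end{equation}
The process has positive jumps if and only if $\alpha\rho<1$, and negative jumps if and only if $\alpha(1-\rho)<1$. For $T>0$ let $\ov X_T:=\sup_{t\le T}X_t$. The pair $(X_T,\ov X_T)$ takes values in $\O:=\{(x,y):y>\max\{x,0\}\}$, and we call its distribution function $F$. Theorems~\ref{thm:main} and~\ref{thm:onesided} below give sharp bounds for its density and for the derivatives of any order, on all of $\O$ and for all parameters in~\eqref{eq:norm}.

The closest earlier result is due to Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c~\cite[Thm~1]{GKM}. Put
\[
M_T(x,y):=\min\{Ty^{-\alpha},T^{-\rho}y^{\alpha\rho}\}\,
\min\{T(y-x)^{-\alpha},T^{\rho-1}(y-x)^{\alpha(1-\rho)}\}\le1 .
\]
Using the concave majorant and a multilevel integration by parts, they showed that the density is smooth and that, for $n,m\ge1$ and $\alpha'\in[0,\alpha)$,
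\begin{equation}
\label{eq:old}
|\partial_x^n\partial_y^mF(x,y)|\le C_{n,m,\alpha'}\,y^{-m}(y-x)^{1-n-m}(2y-x)^{m-1}M_T(x,y)^{\alpha'/\alpha}.
\end{equation}
The endpoint $\alpha'=\alpha$ is out of reach of their moment estimates. It would reproduce the known asymptotics of the density of $\ov X_T$, which makes it the natural candidate for the optimal bound.

We prove that~\eqref{eq:old} holds at the endpoint, and that it is \emph{not} optimal there. The right-hand side can be multiplied by
\[
\min\{1,T^{-1/\alpha}(2y-x)\},
\]
a factor which the order of magnitude of the marginal densities does not reveal. If $X$ has jumps of both signs, nothing more can be gained, for any $n$ and $m$. If $X$ has jumps of one sign only, then one tail is light, as noted in~\cite[\S 7]{GKM}, and we identify the bounds that are sharp in that case.

Our approach uses complex analysis. Chaumont~\cite[Thm~6]{Cha} wrote the density of $(\ov X_T,\ov X_T-X_T)$ as a convolution in time of two entrance densities of excursion measures. We continue these densities to sectors and bound them there. Cauchy's inequalities then control all derivatives at once. The lower bounds for derivatives come from a compactness argument: a rescaled limit of the density behaves like a product of powers whose exponents are not non-negative integers, so no differential operator with constant coefficients can annihilate it. The one-sided case requires in addition a saddle point analysis that is uniform in the second variable.

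Much is known about the one-dimensional ingredients. Doney and Savov~\cite{DS} found the asymptotics of the entrance density at zero and at infinity on the real axis. For jumps of both signs, the estimate for the density itself ($n=m=1$) can be derived from their theorem and Chaumont's formula by the computation in Subsection~\ref{sec:upper}, although we have not seen it recorded. This gives no information on derivatives. The analytic continuation of the Wiener--Hopf factors and their symmetries are due to Kuznetsov~\cite{Kuz}. Kuznetsov and Kwa\'snicki~\cite{KK} used them to deform the contour of the inverse Laplace transform in time, and we borrow this idea. Kuznetsov and Pardo~\cite{KP} expressed the entrance density through an exponential functional, and Patie and Savov~\cite{PS} studied the regularity and asymptotics of such functionals in general. We reprove the one-dimensional facts that we use, since we need them in explicit sectors and for all parameters. Finally, there are integral representations of the joint density by Chaumont and Ma{\l}ecki~\cite{CM}, and series representations in the spectrally positive case by Chi~\cite{Chi}.

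\subsection{Organisation}
Section~\ref{sec:main} states the results. Section~\ref{sec:tools} sets up the notation for the proofs and states two technical propositions. Theorem~\ref{thm:main} and its consequences are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:onesided} in Section~\ref{sec:onesided}. Section~\ref{sec:tech} proves the technical propositions, and Section~\ref{sec:final} contains some closing comments. A standard lemma on Laplace transforms is proved in Appendix~\ref{app:laplace}.

\section{Main result and applications}
\label{sec:main}

Constants $c,C>0$ may depend on $(\alpha,\rho)$ and, unless that dependence is displayed, on the order of the derivative. They never depend on $T$ or on the point. We write $A\asymp B$ if $cB\le A\le CB$, and $A\sim B$ if $A/B\to1$. The symbol $\partial_x\partial_yF$ stands for the continuous version of the density.

Derivatives of the density can vanish, so their optimality needs a definition. Let $\mathcal Q$ be a family of boxes or of segments. We say that a bound $|h|\le CH$ is \emph{attained on $\mathcal Q$} if for every $\ve>0$ there is $c>0$ such that, in each $Q\in\mathcal Q$, the inequality $|h|\ge cH$ holds outside a subset of relative Lebesgue measure at most $\ve$.

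\begin{thm}
\label{thm:main}
The density of $(X_T,\ov X_T)$ is real-analytic and strictly positive on $\O$. For $n,m\ge1$ put
\[
B_T^{n,m}(x,y):=y^{-m}(y-x)^{1-n-m}(2y-x)^{m-1}M_T(x,y)\min\{1,T^{-1/\alpha}(2y-x)\}.
\]
\begin{enumerate}
\item[(a)] There is $C=C(\alpha,\rho)$ such that, for all $n,m\ge1$, $T>0$ and $(x,y)\in\O$,
\begin{equation}
\label{eq:main}
|\partial_x^n\partial_y^mF(x,y)|\le C^{n+m}\,n!\,m!\,B_T^{n,m}(x,y).
\end{equation}
\item[(b)] If $X$ has jumps of both signs, then $\partial_x\partial_yF\asymp B_T^{1,1}$ on $\O$.
\item[(c)] If $X$ has jumps of both signs, then for all $n,m\ge1$ the bound~\eqref{eq:main} is attained on the boxes $\{u_0\le y\le2u_0,\ v_0\le y-x\le2v_0\}$, $u_0,v_0>0$, uniformly in $T$.
\end{enumerate}
\end{thm}

It is easier to read the theorem in the coordinates $u=y$ and $v=y-x$. Set
\[
X_+:=\ov X_T,\qquad X_-:=\ov X_T-X_T,\qquad \rho_+:=\rho,\qquad\rho_-:=1-\rho .
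\]
Let $p_T$ be the density of $(X_+,X_-)$ and let $p:=p_1$. Then
\begin{equation}
\label{eq:scaling}
\partial_x\partial_yF(x,y)=p_T(y,y-x),\qquad p_T(u,v)=T^{-2/\alpha}p(T^{-1/\alpha}u,T^{-1/\alpha}v).
\end{equation}
Replacing $X$ by $-X$ exchanges the two arguments of $p$; see~\eqref{eq:conv}. Define
\begin{equation}
\label{eq:W}
w_\pm(u):=\min\{u^{\alpha\rho_\pm-1},u^{-1-\alpha}\},\qquad
W(u,v):=w_+(u)w_-(v)\min\{1,u\vee v\}.
\end{equation}
Part (b) says that $p\asymp W$, so the order of $p$ in the four regions of~\cite{GKM} is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & v\le1 & v\ge1\\ \hline
u\le1 & (u+v)\,u^{\alpha\rho_+-1}v^{\alpha\rho_--1} & u^{\alpha\rho_+-1}v^{-1-\alpha}\\
u\ge1 & u^{-1-\alpha}v^{\alpha\rho_--1} & u^{-1-\alpha}v^{-1-\alpha}
\end{array}
\]
The factor $u+v$ matters. On the line $x=0$, the bound~\eqref{eq:old} with $\alpha'=\alpha$ has order $y^{\alpha-2}$ as $y\to0$, which is not even integrable if $\alpha\le1$. The true order is $y^{\alpha-1}$. The table also shows that the exceptional set in (c) cannot be removed. Indeed, for small $u$ both $p(u,0+)$ and $p(u,1)$ exceed $p(u,u)$, so $\partial_vp(u,\cdot)$ has a zero.

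It remains to consider processes with jumps of one sign. By symmetry and~\eqref{eq:scaling}, we may assume that $\alpha\rho=1$ and $T=1$. Let $f_\pm$ be the density of $X_\pm$ when $T$ is replaced by an independent exponential time of mean one.

\begin{thm}
\label{thm:onesided}
Assume that $\alpha\in(1,2)$ and $\rho=1/\alpha$. Put
\[
\lambda=\lambda(u):=\max\{1,(u/\alpha)^{1/(\alpha-1)}\},\qquad
V(u,v):=\lambda^{2-\alpha/2}e^{-(\alpha-1)\lambda^\alpha}\min\{(\lambda v)^{\alpha-2},(\lambda v)^{-1-\alpha}\}.
\]
\begin{enumerate}
\item[(a)] We have $p(u,v)\asymp\min\{1,u+v\}\,V(u,v)$ on $(0,\infty)^2$.
\item[(b)] For $m\ge0$ we have $|\partial_v^mp(u,v)|\le Cv^{-m}\min\{1,u+v\}\,V(u,v)$. This bound is attained on the segments $\{u\}\times[v_0,2v_0]$, $u,v_0>0$.
\item[(c)] For $n\ge1$ and $m\ge0$ we have $|\partial_u^n\partial_v^mp(u,v)|\le C\lambda^nv^{-m}V(u,v)$. This bound is attained on the segments $[u_0,u_0+1/\lambda(u_0)]\times\{v\}$, $u_0,v>0$.
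\item[(d)] For $n,m\ge0$, as $u\to\infty$ and uniformly in $v>0$,
\[
\partial_u^n\partial_v^mp(u,v)\sim(-1)^n\sqrt{\frac{\alpha}{2\pi(\alpha-1)}}\;
\lambda^{n+m+2-\alpha/2}e^{-(\alpha-1)\lambda^\alpha}f_-^{(m)}(\lambda v).
\]
\end{enumerate}
\end{thm}

Here the two variables do not decouple: for large $u$, the natural scale of $v$ is $1/\lambda(u)$.

The next result identifies the best exponential rate in the order of differentiation. Put
\begin{equation}
\label{eq:theta}
\theta_\pm:=\frac\pi2\Big(1+\frac1\alpha-2\rho_\pm\Big),\qquad
A_\pm^*:=\frac1{\sin(\theta_\pm\wedge\frac\pi2)} .
\end{equation}
Note that $\theta_\pm>0$, because $\rho_\pm<1$ if $\alpha\le1$ and $\rho_\pm\le1/\alpha$ if $\alpha>1$.

\begin{prop}
\label{prop:rate}
If $A_+>A_+^*$ and $A_->A_-^*$, then there is $C$, independent of $n,m\ge0$, such that
\begin{equation}
\label{eq:rate}
|\partial_u^n\partial_v^mp(u,v)|\le CA_+^nA_-^m\,n!\,m!\,u^{-n}v^{-m}W(u,v),\qquad u,v>0.
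\end{equation}
If $X$ has jumps of both signs, there is no such $C$ when $A_+<A_+^*$ or $A_-<A_-^*$.
\end{prop}

We can also give the exact behaviour of $p$ along the whole boundary. Let
\[
c_\pm:=\frac{\Gamma(1+\alpha)\sin(\pi\alpha\rho_\pm)}\pi,\qquad
c_0:=\frac{\Gamma(1+1/\alpha)\sin(\pi\rho)}\pi,
\]
and let $q_t^\pm$ be the entrance densities of Proposition~\ref{prop:q} below.

\begin{cor}
\label{cor:asymp}
Assume that $X$ has jumps of both signs, and let $\delta>0$. Then
\begin{align*}
p(u,v)&\sim\frac{c_0\,u^{\alpha\rho_+-1}v^{\alpha\rho_--1}}{\Gamma(\alpha\rho_+)\Gamma(\alpha\rho_-)}
\Big(\frac u{\alpha\rho_+}+\frac v{\alpha\rho_-}\Big)&&\text{as }(u,v)\to(0,0),\\
p(u,v)&\sim\frac{u^{\alpha\rho_+-1}}{\Gamma(\alpha\rho_+)}\,q_1^-(v)&&\text{as }u\to0,\text{ uniformly in }v\ge\delta,\\
p(u,v)&\sim\frac{c_+u^{-1-\alpha}}{\Gamma(1+\rho_+)}\int_0^1s^{\rho_+}q^-_{1-s}(v)\,ds&&\text{as }u\to\infty,\text{ uniformly in }v>0.
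\end{align*}
The same holds with $(u,+)$ and $(v,-)$ interchanged.
\end{cor}

The second estimate in our last corollary is the sharp form of a bound in~\cite[\S 2]{GKM}. The third concerns the supremum of the stable bridge. We write $g_t$ for the density of $X_t$, which is continuous and positive on $\R$.

\begin{cor}
\label{cor:appl}
Assume that $X$ has jumps of both signs. Then
\begin{align*}
\p(X_+\le u,\,X_-\le v)&\asymp T^{-1-1/\alpha}u^{\alpha\rho_+}v^{\alpha\rho_-}(u+v),&&0<u,v\le T^{1/\alpha},\\
\p(X_T\le x_0,\,\ov X_T>y_0)&\asymp T^2y_0^{-\alpha}(y_0-x_0)^{-\alpha},&&x_0\le0,\ y_0\ge T^{1/\alpha}.
\end{align*}
At $x=0$, the conditional density $p_T(y,y-x)/g_T(x)$ of $\ov X_T$ given $X_T=x$ is comparable to $\min\{T^{-1}y^{\alpha-1},T^{2+1/\alpha}y^{-2-2\alpha}\}$.
\end{cor}

\section{Tools: Wiener--Hopf factors and entrance densities in sectors}
\label{sec:tools}

\subsection{Laplace transforms in sectors}
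For $\theta>0$ let $S(\theta):=\{z:|\arg z|<\theta\}$, viewed on the Riemann surface of the logarithm. For $\nu\in\R$ let $\H_\nu(\theta)$ be the set of holomorphic functions $h$ on $S(\theta)$ such that $z^{-\nu}h(z)$ is bounded on $S(\theta')$ for every $\theta'<\theta$. A function in $\H_\nu(\theta)\cap\H_{\nu'}(\theta)$ also lies in $\H_{\nu''}(\theta)$ for every $\nu''$ between $\nu$ and $\nu'$.

We write $\L h(z):=\int_0^\infty e^{-zx}h(x)\,dx$ and use the same symbol for the analytic continuation. For $r>0$ and $\beta\in(\pi/2,\pi)$, let $\gamma_{r,\beta}$ be the boundary of $\{|z|>r,\ |\arg z|<\beta\}$, oriented from $\infty e^{-i\beta}$ to $\infty e^{i\beta}$. Limits of a function at $0$ and $\infty$ are taken along $(0,\infty)$ unless we say otherwise.

\begin{lem}
\label{lem:laplace}
Let $\nu>-1$ and $\theta>0$.
\begin{enumerate}
\item[(a)] The map $\L$ is a bijection from $\H_\nu(\theta)$ onto $\H_{-1-\nu}(\theta+\pi/2)$. If $h\in\H_\nu(\theta)$, $x>0$ and $\beta<\theta+\pi/2$, then
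$h(x)=\frac1{2\pi i}\int_{\gamma_{r,\beta}}e^{zx}\L h(z)\,dz$.
\item[(b)] Let $h\in\H_\nu(\theta)$. Then $x^{-\nu}h(x)\to A$ as $x\to0$ (resp.\ $x\to\infty$) if and only if $z^{1+\nu}\L h(z)\to A\Gamma(1+\nu)$ as $z\to\infty$ (resp.\ $z\to0$).
\end{enumerate}
\end{lem}

\subsection{Wiener--Hopf factors and entrance densities}
We rely on two classical results. Let $[x]^\pm:=\max\{\pm x,0\}$. The Wiener--Hopf factorisation~\cite[Thm~VI.5]{Ber}, combined with scaling, states that for $\zeta>0$ and $z,z'\ge0$,
\begin{gather}
\label{eq:WH}
\int_0^\infty\zeta e^{-\zeta T}\,\E\big[e^{-zX_+-z'X_-}\big]\,dT=\phi_+(z\zeta^{-1/\alpha})\,\phi_-(z'\zeta^{-1/\alpha}),\\
\label{eq:spitzer}
\text{where}\qquad\log\phi_\pm(z):=-\int_0^\infty\frac{e^{-t}}t\,\E\big[1-e^{-z[X_t]^\pm}\big]\,dt .
\end{gather}
Zolotarev's formula~\cite[Thm~2.6.3]{Zol} states that
\begin{equation}
\label{eq:zol}
\E\big[([X_t]^\pm)^s\big]=t^{s/\alpha}\,\frac{\sin(\pi\rho_\pm s)}\pi\,\Gamma(s)\Gamma(1-s/\alpha),\qquad0<\re s<\alpha .
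\end{equation}

We will need the Wiener--Hopf factors for some parameters that do not correspond to a stable process. For $a,b>0$ with $ab\le1$, put $\omega_{a,b}:=\pi(1+1/a-b)$ and, for $z\in S(\omega_{a,b})$,
\begin{equation}
\label{eq:phi}
\log\phi_{a,b}(z):=-\frac1{2\pi i}\int_{\sigma+i\R}K_{a,b}(s)z^s\,ds,\qquad
K_{a,b}(s):=\frac{\pi\sin(\pi bs)}{s\sin(\pi s)\sin(\pi s/a)},
\end{equation}
where $0<\sigma<1\wedge a$. The integral converges because $|K_{a,b}(\sigma+iy)|\le Ce^{-\omega_{a,b}|y|}$. The following proposition is essentially contained in~\cite{Kuz,KK}.

\begin{prop}
\label{prop:phi}
Let $a,b>0$ with $ab\le1$, and write $\omega=\omega_{a,b}$.
\begin{enumerate}
\item[(a)] We have $\phi_\pm=\phi_{\alpha,\rho_\pm}$ on $(0,\infty)$.
\item[(b)] We have $\phi_{a,b}(1/z)=z^{ab}\phi_{a,b}(z)$. If $b\le1$, then $\phi_{a,b}(z^{1/a})=\phi_{1/a,ab}(z)$.
\item[(c)] We have $\phi_{a,b}=\L f_{a,b}$ for some $f_{a,b}\in\H_{ab-1}(\omega-\pi/2)\cap\H_{-1-a}(\omega-\pi/2)$, and
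\[
\lim_{x\to0}x^{1-ab}f_{a,b}(x)=\frac1{\Gamma(ab)},\qquad
\lim_{x\to\infty}x^{1+a}f_{a,b}(x)=\frac{\Gamma(1+a)\sin(\pi ab)}\pi .
\]
\item[(d)] If $ab=1$, then $f_{a,b}(x)=e^{-x}$. If $ab<1$, then $f_{a,b}=\L\mu$ with $\mu(r)\asymp\min\{r^a,r^{-ab}\}$ on $(0,\infty)$, and $\phi_{a,b}$ has no holomorphic extension to a sector larger than $S(\omega)$.
\end{enumerate}
\end{prop}

In particular $f_\pm=f_{\alpha,\rho_\pm}$. The next proposition is the key technical input. On the real axis, the limits~\eqref{eq:qlim} are those of~\cite[Thm~1]{DS}, and~\eqref{eq:conv} is the formula of~\cite[Thm~6]{Cha}.

\begin{prop}
\label{prop:q}
There are functions $q^\pm\in\H_{\alpha\rho_\pm}(\theta_\pm)\cap\H_{-1-\alpha}(\theta_\pm)$, strictly positive on $(0,\infty)$, with
\begin{equation}
\label{eq:qlim}
\lim_{u\to0}u^{-\alpha\rho_\pm}q^\pm(u)=\frac{c_0}{\Gamma(1+\alpha\rho_\pm)},\qquad
\lim_{u\to\infty}u^{1+\alpha}q^\pm(u)=\frac{c_\pm}{\Gamma(1+\rho_\pm)},
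\end{equation}
such that the functions $q_t^\pm(u):=t^{\rho_\pm-1-1/\alpha}q^\pm(t^{-1/\alpha}u)$ satisfy, for $\zeta,u,v,T>0$,
\begin{gather}
\label{eq:qlap}
\int_0^\infty e^{-\zeta t}q_t^\pm(u)\,dt=\zeta^{1/\alpha-\rho_\pm}f_\pm(\zeta^{1/\alpha}u),\\
\label{eq:conv}
p_T(u,v)=\int_0^Tq_s^+(u)\,q_{T-s}^-(v)\,ds .
\end{gather}
\end{prop}

Both propositions are proved in Section~\ref{sec:tech}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By~\eqref{eq:scaling} we may take $T=1$. We will use the following description of $W$. The function $(s,t)\mapsto\log W(e^s,e^t)$ is continuous. It is affine on each component of the complement of the lines $s=0$, $t=0$ and $s=t$, and its gradient there belongs to $E_+\times E_-$, where
\[
E_\pm:=\{\alpha\rho_\pm-1,\ \alpha\rho_\pm,\ -1-\alpha\}.
\]
In particular,
\begin{equation}
\label{eq:doubling}
W(ru,r'v)\le(r\vee r^{-1})^3(r'\vee r'^{-1})^3\,W(u,v),\qquad r,r',u,v>0.
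\end{equation}
If $X$ has jumps of both signs, then $E_\pm$ contains no non-negative integer.

\subsection{Proof of parts (a) and (b)}
\label{sec:upper}
Put $h_\pm(t,u):=\min\{u^{\alpha\rho_\pm}t^{-1-1/\alpha},\,t^{\rho_\pm}u^{-1-\alpha}\}$. The two terms are equal at $t=u^\alpha$. Treating $u\le1$ and $u\ge1$ separately, we find
\begin{equation}
\label{eq:h}
\int_0^{1/2}h_\pm(t,u)\,dt\asymp w_\pm(u),\qquad
h_\pm(t,u)\asymp(1\wedge u)\,w_\pm(u)\quad\text{for }t\in[\tfrac12,1].
\end{equation}
Splitting the next integral at $s=1/2$ therefore gives
\begin{equation}
\label{eq:hh}
\int_0^1h_+(s,u)h_-(1-s,v)\,ds\asymp w_+(u)w_-(v)\big((1\wedge v)+(1\wedge u)\big)\asymp W(u,v).
\end{equation}
This is the source of the extra factor. The supremum is reached in the first or in the second half of the time interval, so one of the two excursions must be long.

Fix $\theta'_\pm\in(0,\theta_\pm)$. By Proposition~\ref{prop:q}, $|q_t^\pm(u)|\le Ch_\pm(t,|u|)$ for $u\in S(\theta'_\pm)$. Hence~\eqref{eq:conv} extends $p$ holomorphically to $S(\theta_+)\times S(\theta_-)$, and by~\eqref{eq:hh},
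\begin{equation}
\label{eq:complex}
|p(u,v)|\le CW(|u|,|v|),\qquad(u,v)\in S(\theta'_+)\times S(\theta'_-).
\end{equation}
Formula~\eqref{eq:conv} also shows that $p>0$ on $(0,\infty)^2$.

If $\alpha\rho_\pm<1$, then both limits in~\eqref{eq:qlim} are positive. As $q^\pm$ is continuous and positive, we get
\begin{equation}
\label{eq:qlower}
q_t^\pm(u)\asymp h_\pm(t,u),\qquad t,u>0,\quad\text{if }\alpha\rho_\pm<1.
\end{equation}
So for jumps of both signs, \eqref{eq:conv} and~\eqref{eq:hh} give $p\asymp W$. This is (b).

Now let $A_\pm>A_\pm^*$, and choose $\theta'_\pm<\theta_\pm\wedge\pi/2$ with $\sin\theta'_\pm>1/A_\pm$. For $u,v>0$, the closed polydisc with centre $(u,v)$ and radii $(u/A_+,v/A_-)$ lies in $S(\theta'_+)\times S(\theta'_-)$. On it, $|p|\le CW(u,v)$ by~\eqref{eq:complex} and~\eqref{eq:doubling}. Cauchy's inequalities give~\eqref{eq:rate}.

Since $u=y$ and $v=y-x$, we have
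\begin{equation}
\label{eq:change}
\partial_x^n\partial_y^mF=(-\partial_v)^{n-1}(\partial_u+\partial_v)^{m-1}p,\qquad
1\le\frac{B_1^{n,m}(x,y)}{v^{1-n}(u^{-1}+v^{-1})^{m-1}W(u,v)}\le2 .
\end{equation}
Expand the operator and apply~\eqref{eq:rate} to each term, using $i!\,j!\le(i+j)!$. With $A:=A_+\vee A_-$ this yields $|\partial_x^n\partial_y^mF|\le CA^{n+m-2}(n+m-2)!\,B_1^{n,m}$. As $(n+m)!\le2^{n+m}n!\,m!$, part (a) follows.

\subsection{Proof of part (c)}
We will use the following observation several times.
\begin{itemize}
\item[(Z)] Let $h$ be real-analytic on a connected open set that contains a compact set $Q$. Suppose that $h_j\to h$ uniformly on $Q$, and that $|h_j|\le\delta_j$ on a subset of $Q$ of measure at least $\ve>0$, where $\delta_j\to0$. Then $h\equiv0$.
\end{itemize}
Indeed, $Q\cap\{|h|\le\delta\}$ has measure at least $\ve$ for every $\delta>0$, so the zero set of $h$ has positive measure.

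For a polynomial $P$, let $|P|$ denote the polynomial whose coefficients are the moduli of those of $P$. By~\eqref{eq:change}, part (c) is the case $P(\xi,\eta)=\eta^{n-1}(\xi+\eta)^{m-1}$ of the next lemma.

\begin{lem}
\label{lem:lower}
Assume that $X$ has jumps of both signs, and let $P\ne0$ be a polynomial in two variables. Then the bound
$|P(\partial_u,\partial_v)p(u,v)|\le C\,|P|(u^{-1},v^{-1})\,W(u,v)$
is attained on the boxes $[u_0,2u_0]\times[v_0,2v_0]$, $u_0,v_0>0$.
\end{lem}

\begin{proof}
The upper bound follows from~\eqref{eq:rate}. Suppose that it is not attained. By~\eqref{eq:doubling}, there are then $\ve>0$ and points $(u_j,v_j)$ such that the functions
\[
G_j(u,v):=\frac{p(u_ju,v_jv)}{W(u_j,v_j)},\qquad
P_j(\xi,\eta):=\frac{P(\xi/u_j,\eta/v_j)}{|P|(1/u_j,1/v_j)}
\]
satisfy $|P_j(\partial_u,\partial_v)G_j|\le1/j$ on a subset of $[1,2]^2$ of measure at least $\ve$. Fix $\theta'\in(0,\theta_+\wedge\theta_-)$.

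\emph{Step 1: a first limit.} Put $W_j(u,v):=W(u_ju,v_jv)/W(u_j,v_j)$. We pass to a subsequence with the following three properties.
\begin{itemize}
\item $P_j\to P_\infty\ne0$. This is possible since $|P_j|(1,1)=1$ and the degrees are fixed.
\item The sequences $\log u_j$, $\log v_j$ and $\log(u_j/v_j)$ converge in $[-\infty,\infty]$, and $W_j\to W_\infty$ locally uniformly. Then $\log W_\infty(e^s,e^t)$ is continuous and affine, with gradient in $E_+\times E_-$, off at most three lines. Each of these lines is parallel to an axis or to the diagonal.
\item $G_j\to G$ locally uniformly on $S(\theta')^2$. This is possible by~\eqref{eq:complex}, \eqref{eq:doubling} and Montel's theorem.
\end{itemize}
We have $|G(u,v)|\le CW_\infty(|u|,|v|)$ on $S(\theta')^2$, and $G\ge cW_\infty$ on $(0,\infty)^2$ by part (b). By (Z), $P_\infty(\partial_u,\partial_v)G\equiv0$.

\emph{Step 2: reduction to a monomial.} Let $N:=\deg P+2$, and for $\delta>0$ put
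\[
G^\delta(u,v):=G(\delta^Nu,\delta v)/W_\infty(\delta^N,\delta).
\]
As $\delta\to0$, the point $(N\log\delta,\log\delta)$ moves along a ray that is parallel to none of the three lines. Hence there is $(\nu_+,\nu_-)\in E_+\times E_-$ such that, on any compact subset of $(0,\infty)^2$ and for small $\delta$,
\[
W_\infty(\delta^Nu,\delta v)/W_\infty(\delta^N,\delta)=u^{\nu_+}v^{\nu_-}.
\]
By Montel's theorem, $G^\delta\to\widetilde G$ along some sequence $\delta\to0$, where
\begin{equation}
\label{eq:Gtilde}
|\widetilde G(u,v)|\le C|u|^{\nu_+}|v|^{\nu_-}\ \text{ on }S(\theta')^2,\qquad
\widetilde G(u,v)\ge cu^{\nu_+}v^{\nu_-}\ \text{ on }(0,\infty)^2 .
\end{equation}
We have $P_\infty(\delta^{-N}\partial_u,\delta^{-1}\partial_v)G^\delta=0$. The monomials $\xi^k\eta^l$ of $P_\infty$ have distinct weights $Nk+l$, because $l<N$. Let $(k,l)$ have the largest weight. Multiplying by $\delta^{Nk+l}$ and passing to the limit gives $\partial_u^k\partial_v^l\widetilde G=0$.

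\emph{Step 3: the contradiction.} Let $\Phi(s,t):=e^{-\nu_+s-\nu_-t}\widetilde G(e^s,e^t)$. By~\eqref{eq:Gtilde}, $\Phi$ is bounded and holomorphic in a product of horizontal strips, so each of its derivatives is bounded on $\R^2$. Since $u^k\partial_u^k=\prod_{i<k}(u\partial_u-i)$, we obtain
\[
\prod_{i=0}^{k-1}(\partial_s+\nu_+-i)\prod_{j=0}^{l-1}(\partial_t+\nu_--j)\,\Phi=0 .
\]
All the numbers $\nu_+-i$ and $\nu_--j$ are real and non-zero. For real $\kappa\ne0$, the only bounded solution of $\Psi'+\kappa\Psi=0$ on $\R$ is zero. Removing the factors one at a time gives $\Phi=0$, which contradicts the lower bound in~\eqref{eq:Gtilde}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of Proposition~\ref{prop:rate} and of the corollaries}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
We proved~\eqref{eq:rate} in Subsection~\ref{sec:upper}. For the second claim, by symmetry it suffices to reach a contradiction when~\eqref{eq:rate} holds with $A_+<A_+^*$.

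Let $d(u):=\int_0^\infty p(u,v)\,dv$ be the density of $\ov X_1$. It is holomorphic in $S(\theta_+)$ by~\eqref{eq:complex}, and $d\asymp w_+$ by Theorem~\ref{thm:main}(b). Integrating~\eqref{eq:rate} in $v$, with $m=0$, gives
\[
|d^{(n)}(u)|\le CA_+^n\,n!\,u^{-n}u^{\alpha\rho-1},\qquad u>0,\ n\ge0.
\]
If $A_+^*=1$, then the Taylor series of $d$ at $u$ converges in a disc that contains $0$. This is impossible, since $d(0+)=\infty$.

If $A_+^*>1$, choose $A\in(A_+\vee1,A_+^*)$ and put $\theta':=\arcsin(1/A)>\theta_+$. The Taylor series at $u>0$ extends $d$ to the disc $|z-u|<u/A$, where it is bounded by $C|z|^{\alpha\rho-1}$. These extensions agree on overlaps, which are convex and meet the real axis, and the discs cover $S(\theta')$. So $d\in\H_{\alpha\rho-1}(\theta')$, and $\tilde d(s):=s^{-1/\alpha}d(s^{-1/\alpha})$ lies in $\H_{-\rho}(\alpha\theta')$. By scaling,
\[
f_+(x)=\int_0^\infty e^{-t}t^{-1/\alpha}d(t^{-1/\alpha}x)\,dt=x^{\alpha-1}\L\tilde d(x^\alpha).
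\]
Lemma~\ref{lem:laplace}(a) gives $f_+\in\H_{\alpha\rho-1}(\theta'+\frac\pi{2\alpha})$, and then shows that $\phi_+=\L f_+$ is holomorphic in $S(\theta'+\frac\pi{2\alpha}+\frac\pi2)$. Since $\theta_++\frac\pi{2\alpha}+\frac\pi2=\omega_{\alpha,\rho}$, this contradicts Proposition~\ref{prop:phi}(d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
By~\eqref{eq:qlim}, $q_s^+(u)\sim c_+s^{\rho_+}u^{-1-\alpha}/\Gamma(1+\rho_+)$ as $u\to\infty$, uniformly in $s\in(0,1]$. The integrand in~\eqref{eq:conv} is positive, so the third formula follows.

Letting $\zeta\to0$ in~\eqref{eq:qlap} gives $\int_0^\infty q_s^+(u)\,ds=u^{\alpha\rho_+-1}/\Gamma(\alpha\rho_+)$. For each $\ve>0$ we also have $\int_\ve^\infty q_s^+(u)\,ds\le C_\ve u^{\alpha\rho_+}$, which is of smaller order as $u\to0$. Cauchy's inequality and~\eqref{eq:qlower} give $v|(q^-)'(v)|\le Cq^-(v)$. Hence $|\log(q^-_{1-s}(v)/q^-(v))|\le Cs$ for $s\le1/2$ and $v>0$. Together these facts show that
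\[
\int_0^{1/2}q_s^+(u)q_{1-s}^-(v)\,ds\sim\frac{u^{\alpha\rho_+-1}}{\Gamma(\alpha\rho_+)}\,q^-(v)
\qquad\text{as }u\to0,\text{ uniformly in }v>0 .
\]
By~\eqref{eq:h}, the integral over $[1/2,1]$ is at most $Cu^{\alpha\rho_+}w_-(v)$. This is negligible if $v\ge\delta$, which proves the second formula. If $v\to0$ as well, we apply the symmetric statement to the integral over $[1/2,1]$ and use~\eqref{eq:qlim}. This gives the first formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:appl}]
Take $T=1$ and use $p\asymp W$. The first estimate follows by integration, and the last by setting $u=v=y$. The second probability is comparable to
\[
\int_{y_0}^\infty\int_{u-x_0}^\infty(uv)^{-1-\alpha}\,dv\,du\asymp y_0^{-\alpha}(y_0-x_0)^{-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:onesided}}
\label{sec:onesided}

In this section $\alpha\rho_+=1$ and $\alpha\rho_-=\alpha-1\in(0,1)$. Thus $V(u,v)=\lambda^{2-\alpha/2}e^{-(\alpha-1)\lambda^\alpha}w_-(\lambda v)$ and $f_+(u)=e^{-u}$.

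\subsection{A contour integral}
Fix $u,v>0$. By~\eqref{eq:qlap} and~\eqref{eq:conv}, the continuous function $T\mapsto p_T(u,v)$ has Laplace transform
\[
\zeta^{2/\alpha-1}e^{-u\zeta^{1/\alpha}}f_-(v\zeta^{1/\alpha}).
\]
We have $\omega_{\alpha,\rho_-}-\pi/2>\pi/2$. So by Proposition~\ref{prop:phi}(c), this transform is at most $C_v\min\{1,|\zeta|^{1/\alpha-2}\}$ in modulus on $S(\alpha\pi/2)$, and it belongs to $\H_{-1}(\alpha\pi/2)$.

We invert it by Lemma~\ref{lem:laplace}(a), with $\beta\in(\pi/2,\alpha\pi/2)$, and substitute $\zeta=z^\alpha$. In the region $\beta/\alpha\le|\arg z|\le\pi/2$ we have $\re z^\alpha\le-c|z|^\alpha$, so the contour may be moved to any vertical line in the right half-plane. Differentiating under the integral sign, we get for every $\kappa>0$
\begin{equation}
\label{eq:contour}
\partial_u^n\partial_v^mp(u,v)=\frac{(-1)^n\alpha}{2\pi i}\int_{\kappa+i\R}e^{z^\alpha-uz}z^{n+m+1}f_-^{(m)}(vz)\,dz .
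\end{equation}

By Proposition~\ref{prop:phi}(d), for $y>0$,
\begin{equation}
\label{eq:fm}
(-1)^mf_-^{(m)}(y)=\int_0^\infty e^{-yr}r^m\mu(r)\,dr\asymp y^{-m}w_-(y).
\end{equation}
Since $\mu\ge0$, we have $|f_-^{(k)}(z)|\le|f_-^{(k)}(\re z)|$ for all $k$. Consequently the functions $R_y(s):=f_-^{(m)}(y+iys)/f_-^{(m)}(y)$ satisfy
\begin{equation}
\label{eq:R}
R_y(0)=1,\qquad|R_y(s)|\le1,\qquad|R_y'(s)|\le C,\qquad s\in\R,\ y>0 .
\end{equation}

Finally, let $\chi(s):=(1+is)^\alpha-1-i\alpha s$. For $s>0$, the derivative of $\re\chi$ equals
\[
-\alpha(1+s^2)^{(\alpha-1)/2}\sin\big((\alpha-1)\arctan s\big)\le-c\min\{s,s^{\alpha-1}\}.
\]
As $\re\chi$ is even, this and Taylor's formula give
\begin{equation}
\label{eq:chi}
\re\chi(s)\le-c\min\{s^2,|s|^\alpha\},\qquad\chi(s)=-\tfrac12\alpha(\alpha-1)s^2+O(|s|^3)\quad\text{as }s\to0.
\end{equation}

\subsection{Proof of part (d)}
For $u\ge\alpha$ we have $u=\alpha\lambda^{\alpha-1}$, so $\lambda$ is the saddle point in~\eqref{eq:contour}. Taking $z=\lambda(1+is)$ gives
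\[
\partial_u^n\partial_v^mp(u,v)=\frac{(-1)^n\alpha}{2\pi}\lambda^{n+m+2}e^{-(\alpha-1)\lambda^\alpha}f_-^{(m)}(\lambda v)
\int_\R e^{\lambda^\alpha\chi(s)}(1+is)^{n+m+1}R_{\lambda v}(s)\,ds .
\]
Substitute $s=\lambda^{-\alpha/2}t$. By~\eqref{eq:R}, \eqref{eq:chi} and $\lambda\ge1$, the new integrand is bounded by $(1+|t|)^{n+m+1}e^{-c\min\{t^2,|t|^\alpha\}}$. As $\lambda\to\infty$, it converges to $e^{-\alpha(\alpha-1)t^2/2}$ for each $t$, uniformly in $v$. The integral is therefore asymptotic to $\lambda^{-\alpha/2}\sqrt{2\pi/(\alpha(\alpha-1))}$, uniformly in $v$. This proves (d).

Combining (d) with~\eqref{eq:fm}, we find $U=U(n,m)\ge1$ such that
\begin{equation}
\label{eq:largeu}
(-1)^{n+m}\partial_u^n\partial_v^mp(u,v)\asymp\lambda^nv^{-m}V(u,v),\qquad u\ge U,\ v>0 .
\end{equation}
For $u\le U+1$ we have $\lambda\asymp1$ and $V(u,v)\asymp w_-(v)$.

\subsection{Proof of part (a)}
By~\eqref{eq:largeu} it suffices to consider $u\le U$. The upper bound then follows from~\eqref{eq:complex}.

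For the lower bound, note that $q_t^+(u)=t^{-1}q^+(t^{-1/\alpha}u)$, and that $q^+(x)\ge cx$ for $x\le4U$. Hence $q_t^+(u)\ge cu$ for $t\in[1/2,1]$. Also $q_t^+(u)\ge c/t$ for $\frac14(u/U)^\alpha\le t\le\frac12(u/U)^\alpha$, so that $\int_0^{1/2}q_t^+(u)\,dt\ge c$. The factor $q^-$ satisfies~\eqref{eq:qlower}. Splitting~\eqref{eq:conv} at $1/2$ and using~\eqref{eq:h}, we obtain $p(u,v)\ge c\,w_-(v)\big((1\wedge v)+u\big)$, as required.

\subsection{Proof of part (b)}
Fix $\theta'\in(0,\theta_-)$. By Proposition~\ref{prop:q} and~\eqref{eq:qlower}, $|q_t^-(v)|\le Cq_t^-(|v|)$ on $S(\theta')$. So~\eqref{eq:conv} gives
\begin{equation}
\label{eq:vsector}
|p(u,v)|\le Cp(u,|v|),\qquad u>0,\ v\in S(\theta').
\end{equation}
By (a), $p(u,v)\asymp\min\{1,u\vee v\}V(u,v)$. For fixed $u$, the right-hand side is continuous in $v$ and is a multiple of a power on each of at most three intervals, with exponents in $E_-=\{\alpha-2,\alpha-1,-1-\alpha\}$. Cauchy's inequality and~\eqref{eq:vsector} now give the upper bound.

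Suppose that it is not attained. Then there are $\ve>0$ and $(u_j,v_j)$ such that $G_j(v):=p(u_j,v_jv)/p(u_j,v_j)$ satisfies $|G_j^{(m)}|\le1/j$ on a subset of $[1,2]$ of measure at least $\ve$. Pass to a subsequence along which $G_j\to G$ locally uniformly in $S(\theta')$ and the endpoints of the three intervals, divided by $v_j$, converge in $[0,\infty]$. By (Z), $G^{(m)}\equiv0$, so $G$ is a polynomial. On the other hand, $G(v)\asymp v^\nu$ as $v\to0$ for some $\nu\in E_-$. This is impossible, as $\nu$ is not a non-negative integer.

\subsection{Proof of part (c)}
By~\eqref{eq:largeu} it suffices to prove the upper bound for $u\le U+1$ and to treat segments with $u_0\le U$. These segments lie in $\{u\le U+1\}$ and have length at least $1/\lambda(U)$. Taking $\kappa=1$ in~\eqref{eq:contour} gives
\begin{gather*}
\partial_u^n\partial_v^mp(u,v)=\frac{(-1)^n\alpha}{2\pi}\,f_-^{(m)}(v)\,I[R_v](u),\\
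\text{where}\qquad I[R](u):=\int_\R e^{(1+is)^\alpha-u(1+is)}(1+is)^{n+m+1}R(s)\,ds .
\end{gather*}
By~\eqref{eq:R} and~\eqref{eq:chi}, $|I[R_v](u)|\le C$. Together with~\eqref{eq:fm}, this is the upper bound.

If it is not attained, there are $\ve>0$ and $v_j$ such that $|I[R_{v_j}]|\le1/j$ on a subset of $[0,U+1]$ of measure at least $\ve$. By~\eqref{eq:R} and the Arzel\`a--Ascoli theorem, we may assume that $R_{v_j}\to R$ locally uniformly, where $R$ is continuous, $|R|\le1$ and $R(0)=1$. Then $I[R_{v_j}]\to I[R]$ uniformly on $[0,U+1]$. The function $I[R]$ is entire, by~\eqref{eq:chi} and $\alpha>1$, so (Z) gives $I[R]\equiv0$. But $e^uI[R](u)$ is the Fourier transform of a continuous integrable function that does not vanish at $s=0$. This contradiction completes the proof of Theorem~\ref{thm:onesided}.\qed

\section{Technical results}
\label{sec:tech}

\subsection{Proof of Proposition~\ref{prop:phi}}
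We use the standard Mellin inversion formulas
\begin{align}
\label{eq:mellin1}
1-e^{-y}&=-\frac1{2\pi i}\int_{\sigma+i\R}\Gamma(-s)y^s\,ds,&&y\ge0,\ 0<\sigma<1,\\
\label{eq:mellin2}
\log(1+z^a)&=\frac1{2\pi i}\int_{\sigma+i\R}\frac{\pi z^s}{s\sin(\pi s/a)}\,ds,&&z\in S(\pi/a),\ 0<\sigma<a .
\end{align}

(a) Insert~\eqref{eq:mellin1}, with $\sigma<1\wedge\alpha$, into~\eqref{eq:spitzer}. Fubini's theorem applies because $\Gamma(-s)$ is integrable on $\sigma+i\R$, and~\eqref{eq:zol} gives
\[
\log\phi_\pm(z)=\frac1{2\pi i}\int_{\sigma+i\R}\Gamma(-s)\Gamma(s)\,\Gamma(s/\alpha)\Gamma(1-s/\alpha)\,\frac{\sin(\pi\rho_\pm s)}\pi\,z^s\,ds .
\]
By the reflection formula for $\Gamma$, this is~\eqref{eq:phi} with $(a,b)=(\alpha,\rho_\pm)$.

(b) The function $K_{a,b}$ is even. Its only pole in $|\re s|\le\sigma$ is at $0$, where $K_{a,b}(s)=ab\,s^{-2}+O(1)$. Moving the line of integration to $\re s=-\sigma$ gives $\log\phi_{a,b}(z)=\log\phi_{a,b}(1/z)-ab\log z$. The second identity follows from $aK_{a,b}(as)=K_{1/a,ab}(s)$.

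(c) and (d) Write $\phi=\phi_{a,b}$. If $ab=1$, then $\phi(z)=1/(1+z)$ by~\eqref{eq:mellin2}, and all claims are immediate. Assume that $ab<1$, so that $\omega>\pi$.

By~\eqref{eq:phi}, $\phi$ is holomorphic and has no zeros in $S(\omega)$, it is real on $(0,\infty)$, and $|\log\phi(z)|\le C|z|^\sigma$ on $S(\omega')$ for each $\omega'<\omega$. Together with (b), this shows that, uniformly on $S(\omega')$,
\begin{equation}
\label{eq:phibound}
|\phi(z)|\asymp\min\{1,|z|^{-ab}\},\qquad\phi(z)\to1\ \text{ as }z\to0,\qquad z^{ab}\phi(z)\to1\ \text{ as }z\to\infty .
\end{equation}
Next,
\[
K_{a,b}(s)\,(e^{i\pi s}-e^{-i\pi s})=\frac{\pi(e^{i\pi bs}-e^{-i\pi bs})}{s\sin(\pi s/a)}.
\]
Hence~\eqref{eq:phi} and~\eqref{eq:mellin2} give
\begin{equation}
\label{eq:funct}
\frac{\phi(ze^{i\pi})}{\phi(ze^{-i\pi})}=\frac{1+z^ae^{-i\pi ab}}{1+z^ae^{i\pi ab}},\qquad z\in S(\omega-\pi).
\end{equation}
Let $z\to e^{i(\omega-\pi)}$. On the right, the denominator tends to $0$ and the numerator to $1-e^{-2i\pi ab}\ne0$. The point $ze^{-i\pi}$ converges inside $S(\omega)$. So $\phi$ is unbounded near $e^{i\omega}$, which is the last claim in (d).

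By~\eqref{eq:phibound}, we may apply Cauchy's formula to the plane slit along $(-\infty,0]$. It gives $\phi(z)=\int_0^\infty\mu(r)(z+r)^{-1}dr$, where, by~\eqref{eq:funct},
\[
\mu(r):=\frac{\phi(re^{-i\pi})-\phi(re^{i\pi})}{2\pi i}
=\frac{\sin(\pi ab)}\pi\cdot\frac{r^a\,\phi(re^{i\pi})}{1+r^ae^{-i\pi ab}} .
\]
The first expression shows that $\mu$ is real on $(0,\infty)$. The second, with~\eqref{eq:phibound}, shows that $\mu$ has no zeros, that $\mu\in\H_a(\omega-\pi)\cap\H_{-ab}(\omega-\pi)$, and that
\[
\lim_{r\to0}r^{-a}\mu(r)=\lim_{r\to\infty}r^{ab}\mu(r)=\frac{\sin(\pi ab)}\pi>0 .
\]
Thus $\mu(r)\asymp\min\{r^a,r^{-ab}\}$ on $(0,\infty)$. Put $f_{a,b}:=\L\mu$, so that $\phi=\L f_{a,b}$. Now (c) follows from Lemma~\ref{lem:laplace} and the identity $\Gamma(1-ab)\sin(\pi ab)/\pi=1/\Gamma(ab)$.\qed

\subsection{Proof of Proposition~\ref{prop:q}}
In Steps 1--3 we treat the sign $+$ and drop it from $\rho,\theta,\phi,f$ and $q$. The sign $-$ is obtained by considering $-X$.

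\emph{Step 1: construction and behaviour at infinity.} Since $\alpha(\omega_{\alpha,\rho}-\pi/2)=\alpha\theta+\pi/2$, Proposition~\ref{prop:phi}(c) shows that
\[
H(\zeta):=\zeta^{1/\alpha-\rho}f(\zeta^{1/\alpha})\ \in\ \H_0(\alpha\theta+\pi/2)\cap\H_{-1-\rho}(\alpha\theta+\pi/2),
\]
and that $\zeta^{1+\rho}H(\zeta)\to c_+$ as $\zeta\to\infty$. By Lemma~\ref{lem:laplace}, $H=\L k$, where $k\in\H_\nu(\alpha\theta)$ for every $\nu\in(-1,\rho]$, and $t^{-\rho}k(t)\to c_+/\Gamma(1+\rho)$ as $t\to0$. Define
\[
q(u):=u^{\alpha\rho-1-\alpha}k(u^{-\alpha}),\qquad\text{so that}\qquad q_t(u)=u^{\alpha\rho-1-\alpha}k(tu^{-\alpha}).
\]
Then~\eqref{eq:qlap} and the second limit in~\eqref{eq:qlim} hold. The choice $\nu=\rho$ gives $q\in\H_{-1-\alpha}(\theta)$. The choice $\nu=\rho/2-1$ gives $|q(u)|\le Cu^{\alpha\rho/2-1}$.

In particular $q\in L^1(0,\infty)$ and $\|q_t\|_1=t^{\rho-1}\|q\|_1$. So Fubini's theorem and~\eqref{eq:qlap} yield
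\begin{equation}
\label{eq:double}
\int_0^\infty\!\!\int_0^\infty e^{-\zeta t-zu}q_t(u)\,du\,dt=\zeta^{-\rho}\phi(z\zeta^{-1/\alpha}),\qquad\zeta,z>0 .
\end{equation}

\emph{Step 2: behaviour at zero.} Here we exchange the roles of time and space. Let $f^*:=f_{1/\alpha,\alpha\rho}$, which is defined because $\rho<1$. By Proposition~\ref{prop:phi}(b), the right-hand side of~\eqref{eq:double} equals
\[
z^{-\alpha\rho}\phi(\zeta^{1/\alpha}/z)=z^{-\alpha\rho}\phi_{1/\alpha,\alpha\rho}(\zeta z^{-\alpha})
=\int_0^\infty e^{-\zeta t}z^{\alpha(1-\rho)}f^*(tz^\alpha)\,dt .
\]
The function $t\mapsto\L q_t(z)=t^{\rho-1}\L q(zt^{1/\alpha})$ is continuous. Uniqueness of Laplace transforms, applied at $t=1$, therefore gives
\[
\L q(z)=z^{\alpha(1-\rho)}f^*(z^\alpha).
\]
By Proposition~\ref{prop:phi}(c), $f^*\in\H_{-1-1/\alpha}(\alpha(\theta+\pi/2))$ and $t^{1+1/\alpha}f^*(t)\to c_0$ as $t\to\infty$. Hence $\L q\in\H_{-1-\alpha\rho}(\theta+\pi/2)$ and $z^{1+\alpha\rho}\L q(z)\to c_0$ as $z\to\infty$. Lemma~\ref{lem:laplace} now gives $q\in\H_{\alpha\rho}(\theta)$ and the first limit in~\eqref{eq:qlim}.

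\emph{Step 3: positivity.} By~\eqref{eq:spitzer}, scaling and Frullani's integral, the right-hand side of~\eqref{eq:double} at $\zeta=1+\xi$ equals
\[
\exp\Big(-\int_0^\infty\!\!\int_0^\infty(1-e^{-\xi t-zu})\,\frac{e^{-t}}t\,g_t(u)\,du\,dt\Big),\qquad\xi,z>0.
\]
This is the Laplace transform of an infinitely divisible law on $[0,\infty)^2$. So $e^{-t}q_t(u)$ is a probability density, and $q\ge0$. Being analytic, $q$ has only isolated zeros on $(0,\infty)$.

Differentiating in $z$ and inverting the transform, we obtain for almost all $(t,u)$ the identity of Alili and Chaumont (see~\cite[Lemma~7]{DS})
\[
u\,q_t(u)=\int_0^t\!\!\int_0^uq_{t-s}(u-y)\,\frac ys\,g_s(y)\,dy\,ds .
\]
The right-hand side is positive everywhere, and it is lower semicontinuous by Fatou's lemma. The left-hand side is continuous, so it is at least the right-hand side at every point. Hence $q>0$.

\emph{Step 4: the convolution formula.} Since $\rho_++\rho_-=1$, \eqref{eq:WH} and~\eqref{eq:double} show that, for $z,z'>0$, the functions
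\[
T\mapsto\E\big[e^{-zX_+-z'X_-}\big]\qquad\text{and}\qquad T\mapsto\int_0^T\L q_s^+(z)\,\L q_{T-s}^-(z')\,ds
\]
have the same Laplace transform. Both are continuous, by scaling and dominated convergence, so they coincide. Therefore the right-hand side of~\eqref{eq:conv} is a density of $(X_+,X_-)$ for every $T$.\qed

\section{Final remarks}
\label{sec:final}

(i) For $\alpha=2$ we have $X=\sqrt2B$ with $B$ a standard Brownian motion, and the reflection principle gives $p(u,v)=(u+v)e^{-(u+v)^2/4}/(2\sqrt\pi)$. Setting $\alpha=2$ and $\rho=1/2$ formally in the first formula of Corollary~\ref{cor:asymp} gives $(u+v)/(2\sqrt\pi)$. The new factor in Theorem~\ref{thm:main} is thus the stable analogue of the factor $2y-x$ in the Brownian density.

(ii) By~\eqref{eq:scaling}, $T\partial_Tp_T=-\alpha^{-1}(2+u\partial_u+v\partial_v)p_T$. So~\eqref{eq:rate} also bounds all derivatives in time, each of which costs a factor $T^{-1}$. We do not claim that these bounds are attained.

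(iii) Our constants are not uniform in $(\alpha,\rho)$, and those in Theorem~\ref{thm:main}(b) cannot be: for fixed $\alpha>1$, the constant $c_+$ in Corollary~\ref{cor:asymp} tends to zero as $\alpha\rho\uparrow1$. The lower bounds for derivatives are obtained by compactness, so their constants are not explicit.

\appendix

\section{Proof of Lemma~\ref{lem:laplace}}
\label{app:laplace}

(a) Let $h\in\H_\nu(\theta)$ and $|\psi|<\theta$. The integral of $e^{-zx}h(x)$ over the ray $\arg x=\psi$ is holomorphic for $|\arg z+\psi|<\pi/2$, and it is bounded by $C(|z|\cos(\arg z+\psi))^{-1-\nu}$. The constant is locally uniform in $\psi$. By Cauchy's theorem these functions agree on overlaps. Hence $\L h\in\H_{-1-\nu}(\theta+\pi/2)$. Injectivity is the uniqueness theorem for Laplace transforms.

Conversely, let $H\in\H_{-1-\nu}(\theta+\pi/2)$. For $0<\delta<\theta\wedge\pi/2$ and $x\in S(\theta-\delta)$ put
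\[
h(x):=\frac1{2\pi ix}\int_{\gamma_{1,\pi/2+\delta}}e^zH(z/x)\,dz .
\]
This function is holomorphic and does not depend on $\delta$. It is bounded by $C|x|^\nu$ on smaller sectors, so $h\in\H_\nu(\theta)$. For $x>0$, Cauchy's theorem shows that $h(x)=\frac1{2\pi i}\int_{\gamma_{r,\beta}}e^{\zeta x}H(\zeta)\,d\zeta$ for all admissible $r$ and $\beta$. For $z>r$, Fubini's theorem then gives
\[
\L h(z)=\frac1{2\pi i}\int_{\gamma_{r,\beta}}\frac{H(\zeta)}{z-\zeta}\,d\zeta=H(z).
\]
In the last step we closed the contour to the right, which is allowed since $1+\nu>0$.

(b) Put $h_\ve(x):=\ve^{-\nu}h(\ve x)$, so that $\L h_\ve(z)=\ve^{-1-\nu}\L h(z/\ve)$, and let $\ve\to0$ (resp.\ $\ve\to\infty$). On each smaller sector, $|h_\ve(x)|\le C|x|^\nu$ uniformly in $\ve$. If $h_\ve(x)\to Ax^\nu$ on $(0,\infty)$, then $\L h_\ve(z)\to A\Gamma(1+\nu)z^{-1-\nu}$ by dominated convergence.

Conversely, assume the latter convergence. By Montel's theorem, every sequence of the functions $h_\ve$ has a locally uniformly convergent subsequence. By dominated convergence, its limit has Laplace transform $A\Gamma(1+\nu)z^{-1-\nu}$, so it equals $Ax^\nu$. Hence $h_\ve(1)\to A$.\qed

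\end{document}
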